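\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{maintheo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{condition}{Condition $\mathfrak{A}$}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ddb}{i\partial\bar\partial}

\title[A short proof of the LDP on Stein manifolds]{A short proof of the large deviation principle for determinantal point processes on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eum recently proved a large deviation principle for the determinantal point processes of weighted Bergman spaces on Stein manifolds. His proof rests on the $C^{1,1}$ regularity of plurisubharmonic envelopes and on Bergman kernel asymptotics for $C^{1,1}$ weights. We give a short proof of the full theorem that uses neither. We approximate the envelope from below by smooth weights, and use that cumulant generating functions are monotone and convex. One pair of inequalities then gives both their limit and its differentiability.
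\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A locally trace class orthogonal projection defines a determinantal point process \cite{Mac75,Sos00}, and projections onto spaces of holomorphic sections link such processes to pluripotential theory. For high powers of a line bundle on a compact manifold, Berman \cite{Ber14} proved a large deviation principle (LDP) for the empirical measures, building on his work with Boucksom on the equilibrium energy \cite{BB10}.

On a noncompact manifold there may be infinitely many particles. For bounded pseudoconvex domains, Eum \cite{Eum24} computed the limit of the cumulant generating functions at those test functions that keep the weight strictly plurisubharmonic (psh). In \cite{Eum26} he obtained a full LDP on any Stein manifold $X$, of dimension $n\geq1$, under the following hypothesis on the weight. The purpose of this paper is to give a simpler proof of that result.

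\begin{condition}
The function $\phi\geq1$ is a smooth strictly psh exhaustion of $X$, and there is a constant $B$ with
\begin{equation}\label{condA}
 i\partial\phi\wedge\bar\partial\phi\leq B\phi\,\ddb\phi .
\end{equation}
\end{condition}

We keep the notation of \cite{Eum26}, and all test functions are real. Put $c_n=2^{-n}i^{n^2}$. For $k>0$ and a continuous weight $a$, let $\mathcal H(ka)$ be the Hilbert space of holomorphic $n$-forms $s$ on $X$ with
\[
 \|s\|_{ka}^2:=\int_X c_n\,s\wedge\bar s\,e^{-ka}<\infty .
\]
Let $\Theta_k$ be the determinantal process of $\mathcal H(k\phi)$, viewed as a random counting measure (see Section \ref{secDPP}). Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\MA(a)=(dd^ca)^n/n!$. The envelope associated with $u\in C_c(X)$ is
\[
 P(\phi+u)=\bigl(\sup\{\psi\in PSH(X):\psi\leq\phi+u\}\bigr)^*,
\]
and the energy of a psh function $a$ with $a-\phi\in C_c(X)$ is
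\begin{equation}\label{energy}
 \mathcal E_\phi(a)=\frac1{(n+1)!}\sum_{l=0}^n\int_X(a-\phi)\,(dd^ca)^l\wedge(dd^c\phi)^{n-l}.
\end{equation}
The products are those of Bedford and Taylor. For $C^{1,1}$ functions they agree with the pointwise products, so \eqref{energy} extends the energy of \cite{Eum26}. Proposition \ref{approx} shows that it is defined at $P(\phi+u)$. Finally, following \cite{Eum24}, we call $v$ \emph{admissible} if $v\in C_c^\infty(X)$ and $\phi+v$ is strictly psh.

\begin{maintheo}[{\cite[Theorem 3.17]{Eum26}}]
Assume Condition $\mathfrak A$. As $k\to\infty$, the random measures $L_k=k^{-n}\Theta_k$ obey an LDP at speed $k^{n+1}$ in the space of positive Radon measures on $X$, equipped with the vague topology. The rate function is
\[
 I_\phi(\mu)=\sup_{u\in C_c^\infty(X)}\Bigl\{\mathcal E_\phi(P(\phi+u))-\int_Xu\,d\mu\Bigr\}.
\]
It is good, and it vanishes exactly at $\mu=\MA(\phi)$.
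\end{maintheo}

Our proof also gives a formula for the rate function in which no envelope appears:
\begin{equation}\label{noenvelope}
 I_\phi(\mu)=\sup_{v\ \mathrm{admissible}}\Bigl\{\mathcal E_\phi(\phi+v)-\int_Xv\,d\mu\Bigr\}.
\end{equation}

\begin{example}
For $X=\mathbb C$ and $\phi=1+|z|^2$, the process $\Theta_k$ is the infinite Ginibre ensemble scaled by $k^{-1/2}$. With $dA$ the area measure, \eqref{noenvelope} reads
\[
 I_\phi(\mu)=\sup_{v\in C_c^\infty(\mathbb C),\ \Delta v>-4}
 \Bigl\{\int v\,\Bigl(\frac{dA}{\pi}-d\mu\Bigr)-\frac1{8\pi}\int|\nabla v|^2\,dA\Bigr\}.
\]
\end{example}

As in \cite{Ber14,Eum26}, the main task is to find the limit of
\begin{equation}\label{Fk}
 F_k(u):=-\frac1{k^{n+1}}\log\mathbb E\,e^{-k\langle u,\Theta_k\rangle}
\end{equation}
and to show that the limit is differentiable. The functional $F_k$ is nondecreasing and concave, and its derivative at $v$ is the scaled Bergman measure $k^{-n}\beta_{k(\phi+v)}$. Hence, whenever $v\leq u$,
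\begin{equation}\label{sandwich}
 F_k(v)\leq F_k(u)\leq F_k(v)+k^{-n}\int_X(u-v)\,\beta_{k(\phi+v)} .
\end{equation}
Eum derives these bounds from operator convexity \cite[Lemma 3.15]{Eum26} and applies them with $\phi+v=P(\phi+u)$. This requires Bergman kernel estimates at the envelope itself, which is why he needs its $C^{1,1}$ regularity. We instead take $v$ admissible, let $k\to\infty$, and only then let $\phi+v$ tend to the envelope. Bergman kernels are thus estimated only for a fixed smooth strictly psh weight.

This removes the regularity theorem, the kernel asymptotics for nonsmooth weights, and the $L^2$ estimates with singular weights. The same passage to the limit produces a supporting hyperplane for the equilibrium energy, so we need no integration by parts and no energy inequalities. The proof of exponential tightness is also unnecessary, because we work in the algebraic dual of $C_c(X)$. The only additional tool from complex analysis is smoothing by convolution (Lemma \ref{smoothing}). We do not reprove the $C^{1,1}$ regularity, which is a separate result of \cite{Eum26}, and we assume no result of that paper.

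Several ingredients come from earlier work. The barrier in the first step of Proposition \ref{approx} is Eum's \cite{Eum26}. The treatment of admissible functions follows \cite{BB10,Eum24}. The use of the orthogonality relation to prove differentiability goes back to \cite{BB10}, and the concavity of the finite-dimensional analogue of $F_k$ is exploited in \cite{BBW11}. For ample bundles on compact manifolds, \cite{BB10} also sketches a reduction to smooth positive weights. That reduction compares $L^2$ and sup norms, with an error proportional to the dimension of the space of sections, so it is not available here.

Section 2 states the classical results that we use. Section 3 proves the derivative formula, the approximation of the envelope and the smooth Bergman asymptotics, and then deduces the theorem.

\section{Preliminaries}

\subsection{Preliminaries on complex geometry}

If $(s_j)$ is an orthonormal basis of $\mathcal H(ka)$, the \emph{Bergman measure}
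\[
 \beta_{ka}=\sum_jc_n\,s_j\wedge\bar s_j\,e^{-ka}
\]
is locally finite and does not depend on the basis. In a chart, write $dZ=dz^1\wedge\dots\wedge dz^n$ and $s=f_s\,dZ$, and let $d\lambda=c_n\,dZ\wedge d\bar Z$ be Lebesgue measure. Then $\beta_{ka}=\rho_{ka}\,d\lambda$, where
\begin{equation}\label{extremal}
 \rho_{ka}(x)=\sup\bigl\{|f_s(x)|^2e^{-ka(x)}:s\in\mathcal H(ka),\ \|s\|_{ka}\leq1\bigr\}.
\end{equation}

We use H\"ormander's estimate only for smooth weights.

\begin{theorem}[{\cite[Th\'eor\`eme 4.1]{Dem82}}]\label{hormander}
Let $a$ be a smooth strictly psh function on a Stein manifold $X$, let $\omega=\ddb a$, and let $k>0$. Every smooth, compactly supported, $\bar\partial$-closed $(n,1)$-form $g$ equals $\bar\partial\tau$ for a smooth $(n,0)$-form $\tau$ with
\[
 \|\tau\|_{ka}^2\leq\frac{C_n}{k}\int_X|g|_\omega^2\,e^{-ka}\,\omega^n ,
\]
where $C_n$ depends only on $n$.
\end{theorem}

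From pluripotential theory we need two facts about continuous psh functions; see \cite{BT76}, \cite[Proposition 9.1]{BT82} and \cite[Chapter III, \S3]{Dem12}.

\begin{theorem}[Bedford--Taylor]\label{BT}
\textup{(i)} For continuous psh functions $a_1,\dots,a_n$, the product $dd^ca_1\wedge\dots\wedge dd^ca_n$ is a positive Radon measure. The integral $\int_Xf\,dd^ca_1\wedge\dots\wedge dd^ca_n$ is jointly continuous in $(f,a_1,\dots,a_n)$ under uniform convergence, when $f$ ranges over the continuous functions supported in a fixed compact set.

\textup{(ii)} Let $p$ be continuous and psh on $X$, and let $D$ be a ball that is relatively compact in a chart. There is a continuous psh function $\tilde p\geq p$ on $X$ with $\tilde p=p$ outside $D$ and $\MA(\tilde p)=0$ on $D$.
\end{theorem}

The next lemma is the easy case of \cite[Theorem 5.5]{FN80}.

\begin{lemma}\label{smoothing}
Let $p$ be a locally bounded psh function on a Stein manifold $X$, and let $\Omega\Subset X$ be open. On a neighborhood of $\overline\Omega$, the function $p$ is the limit of a decreasing sequence of smooth strictly psh functions.
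\end{lemma}

\begin{proof}
By the embedding theorem and the Docquier--Grauert theorem \cite[Chapters 2 and 3]{For11}, we may regard $X$ as a closed submanifold of $\mathbb C^N$, with a holomorphic retraction $r$ of an open neighborhood onto $X$. Let $\kappa_\varepsilon$ be a standard radial mollifier on $\mathbb C^N$. Since $p\circ r$ is psh, the functions $(p\circ r)*\kappa_\varepsilon+\varepsilon|z|^2$ are smooth and strictly psh near $\overline\Omega$ for small $\varepsilon$. Their restrictions to $X$ decrease to $p$ as $\varepsilon\downarrow0$.
\end{proof}

\subsection{Preliminaries on probability}

Random elements $L_k$ of a Hausdorff space satisfy an LDP at speed $r_k\to\infty$, with a lower semicontinuous rate function $I\geq0$, if
\[
 \liminf_{k\to\infty}\frac{\log\mathbb P(L_k\in U)}{r_k}\geq-\inf_UI,
 \qquad
 \limsup_{k\to\infty}\frac{\log\mathbb P(L_k\in A)}{r_k}\leq-\inf_AI
\]
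for all open $U$ and closed $A$. The rate function is \emph{good} if its sublevel sets are compact. The following statement is the G\"artner--Ellis theorem in $\mathbb R^d$ combined with the Dawson--G\"artner theorem on projective limits. It has no tightness hypothesis.

\begin{theorem}[{\cite[Corollary 4.6.11(a)]{DZ98}}]\label{GE}
Let $W$ be an infinite-dimensional real vector space, and let $L_k$ be Borel random elements of its algebraic dual $W'$, equipped with the topology of pointwise convergence. Suppose that
\[
 \Lambda(f)=\lim_{k\to\infty}r_k^{-1}\log\mathbb E\,e^{r_k\langle f,L_k\rangle}
\]
exists and is finite for all $f\in W$, and that $\Lambda$ is differentiable on every finite-dimensional subspace. Then $L_k$ satisfies an LDP in $W'$ at speed $r_k$, with the good rate function $\Lambda^*(\mu)=\sup_{f\in W}\{\langle f,\mu\rangle-\Lambda(f)\}$.
\end{theorem}

\section{Main results}

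Throughout this section, $\phi$ satisfies Condition $\mathfrak A$.

\subsection{The DPP and its cumulant generating function}\label{secDPP}

Let $\Pi$ be the orthogonal projection from the square-integrable $(n,0)$-forms onto $\mathcal H(k\phi)$. It is locally trace class because $\beta_{k\phi}$ is locally finite, so it defines a determinantal process $\Theta_k$ \cite{Mac75,Sos00}. In charts, and for an orthonormal basis $s_j=f_j\,dZ$ of $\mathcal H(k\phi)$, the $m$-th correlation measure of $\Theta_k$ is
\[
 \det\Bigl[\sum_jf_j(x_i)\overline{f_j(x_l)}\Bigr]_{i,l=1}^m\ \prod_{i=1}^me^{-k\phi(x_i)}\,d\lambda(x_i).
\]

For $g\in C_c(X)$, let $T_gs=\Pi(gs)$ be the Toeplitz operator on $\mathcal H(k\phi)$. If $g\geq0$, then $T_g\geq0$ and $\Tr T_g=\int g\,\beta_{k\phi}$. For general $g$, the trace norm of $T_g$ is therefore at most $\int|g|\,\beta_{k\phi}$. We use the standard identity \cite{Sos00,ST03}
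\begin{equation}\label{fredholm}
 \mathbb E\prod_{x\in\Theta_k}(1+g(x))=\sum_{m\geq0}\Tr\bigl({\textstyle\bigwedge^m}T_g\bigr)=\det(I+T_g),
\end{equation}
which is obtained by expanding the product.

The derivative formula in the next lemma is known \cite{Eum24,Eum26}. It reflects the fact that reweighting a determinantal process by a multiplicative functional gives another determinantal process \cite{Buf12}.

\begin{lemma}\label{derivative}
The functional $F_k$ in \eqref{Fk} is finite, nondecreasing and concave on $C_c(X)$, and $F_k(0)=0$. For $u,h\in C_c(X)$,
\begin{equation}\label{dFk}
 \frac{d}{dt}F_k(u+th)=k^{-n}\int_Xh\,\beta_{k(\phi+u+th)} .
\end{equation}
\end{lemma}

\begin{proof}
Finiteness follows from \eqref{fredholm} with $g=e^{-ku}-1$. Monotonicity holds because $\Theta_k$ is a positive measure, and concavity is H\"older's inequality.

It suffices to prove \eqref{dFk} at $t=0$. The operators $G_t=I+T_{e^{-k(u+th)}-1}$ depend differentiably on $t$ in trace norm. The spaces $\mathcal H(k\phi)$ and $\mathcal H(k(\phi+u))$ have the same elements and equivalent norms, and
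\[
 \langle G_0s,s'\rangle_{k\phi}=\langle s,s'\rangle_{k(\phi+u)} .
\]
Hence $G_0$ is positive and invertible, and the forms $e_j=G_0^{-1/2}s_j$ are an orthonormal basis of $\mathcal H(k(\phi+u))$. Jacobi's formula \cite[Corollary 5.2]{Sim05} gives
\begin{align*}
 \frac{d}{dt}\Big|_{t=0}\log\det G_t
 &=\Tr\bigl(G_0^{-1}\dot G_0\bigr)=\Tr\bigl(G_0^{-1/2}\dot G_0G_0^{-1/2}\bigr)\\
 &=\sum_j\langle-khe^{-ku}e_j,e_j\rangle_{k\phi}
 =-k\int_Xh\,\beta_{k(\phi+u)} .
\end{align*}
By \eqref{fredholm}, $\log\det G_t=-k^{n+1}F_k(u+th)$.
\end{proof}

\subsection{Approximation of envelopes on Stein manifolds}

The following proposition takes the place of the regularity theorem of \cite{Eum26}.

\begin{proposition}\label{approx}
Let $u\in C_c(X)$ and $p=P(\phi+u)$. There are admissible functions $v_j\leq u$, supported in a common compact set, such that $\phi+v_j\to p$ uniformly on $X$. In particular $p-\phi\in C_c(X)$. Moreover, the orthogonality relation holds:
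\begin{equation}\label{orth}
 \int_X(\phi+u-p)\MA(p)=0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{(1) A barrier.} Fix a smooth nonincreasing function $\eta$ on $\mathbb R$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $C=\|u\|_\infty$, and take $L>2BC\|\eta''\|_\infty$ such that $\phi\leq L$ on $\supp u$. Set
\[
 b=\phi-C\eta(\phi/L),\qquad K=\{\phi\leq2L\}.
\]
Then $b\leq\phi+u$ on $X$, and $b=\phi+u=\phi$ outside the compact set $K$. On $K$, the inequalities $\eta'\leq0$ and \eqref{condA} give
\[
 \ddb b\geq\ddb\phi-\frac{C\|\eta''\|_\infty}{L^2}\,i\partial\phi\wedge\bar\partial\phi
 \geq\Bigl(1-\frac{2BC\|\eta''\|_\infty}{L}\Bigr)\ddb\phi .
\]
So $b$ is strictly psh on $X$. Since $\phi+u$ is continuous, it follows that $p$ is psh and $b\leq p\leq\phi+u$. In particular $p=\phi$ outside $K$.

\smallskip
\emph{(2) Smoothing.} Fix $\delta>0$ and an open set $\Omega$ with $K\subset\Omega\Subset X$. Let $p_l\downarrow p$ be given by Lemma \ref{smoothing}. The compact sets $\overline\Omega\cap\{p_l\geq\phi+u+\delta\}$ decrease and have empty intersection, so one of them is empty. For that $l$, the function $\psi=p_l-\delta$ satisfies
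\[
 p-\delta\leq\psi\leq\phi+u\quad\text{on }\Omega .
\]
We now take a regularized maximum of $b$ and $\psi$. Let $\theta$ be a smooth convex function with $\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[\delta,\infty)$, and put $a=b+\theta(\psi-b)$ on $\Omega$. Since $0\leq\theta'\leq1$ and $\theta''\geq0$,
\[
 \ddb a\geq(1-\theta')\,\ddb b+\theta'\,\ddb\psi>0 .
\]
Since $\max(0,t-\delta)\leq\theta(t)\leq\max(0,t)$,
\[
 \max(b,p-2\delta)\leq a\leq\max(b,\psi)\leq\phi+u .
\]
These bounds force $a=\phi$ on $\Omega\setminus K$. Extending $a$ by $\phi$, we obtain a smooth strictly psh function on $X$ that lies below $\phi+u$, and hence below $p$. Thus $v=a-\phi$ is admissible and supported in $K$, with $v\leq u$ and $p-2\delta\leq\phi+v\leq p$. Taking $\delta=1/j$ gives $v_j$.

\smallskip
\emph{(3) Orthogonality.} This is the usual balayage argument. As $p$ is continuous, each point of $\{p<\phi+u\}$ lies in a small coordinate ball $D$ with $\max_{\overline D}p<\min_{\overline D}(\phi+u)$. Let $\tilde p\geq p$ be given by Theorem \ref{BT}(ii). By the maximum principle $\tilde p\leq\phi+u$, so $\tilde p=p$. Hence $\MA(p)$ vanishes on $\{p<\phi+u\}$.
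\end{proof}

\subsection{Bergman kernel asymptotics for smooth weights}

We need only the classical leading term of Tian and Bouche \cite{Tia90,Bou90}. For completeness we include the standard proof by peak sections (compare \cite{Ber09}).

\begin{proposition}\label{tian}
If $a$ is smooth and strictly psh on $X$, then $k^{-n}\beta_{ka}\to\MA(a)$ vaguely.
\end{proposition}

\begin{proof}
In a chart, $\MA(a)=m\,d\lambda$ with $m=\pi^{-n}\det(\partial_j\bar\partial_la)$. By dominated convergence, it suffices to show that $k^{-n}\rho_{ka}\to m$ pointwise, with a locally uniform upper bound. Fix a point $x$, and translate the coordinates so that it is $z=0$. Taylor's formula gives
\[
 a=2\operatorname{Re}H+Q,\qquad Q(z)=q(z)+O(|z|^3),
\]
where $H$ is a holomorphic polynomial and $q$ is the Levi form of $a$ at $x$. Near $x$, write each $(n,0)$-form as $s=\hat s\,e^{kH}dZ$, so that $c_n\,s\wedge\bar s\,e^{-ka}=|\hat s|^2e^{-kQ}d\lambda$.

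Let $D_k=\{|z|<k^{-2/5}\}$. Then
\begin{equation}\label{gauss}
 \sup_{D_k}k|Q-q|=O(k^{-1/5}),\qquad
 \int_{D_k}e^{-kq}\,d\lambda=\frac{1+o(1)}{k^nm(x)} .
\end{equation}
Suppose that $s$ is holomorphic on $D_k$. Both $q$ and $D_k$ are invariant under $z\mapsto e^{it}z$, so the submean inequality on circles gives
\[
 |\hat s(0)|^2\int_{D_k}e^{-kq}\,d\lambda\leq\int_{D_k}|\hat s|^2e^{-kq}\,d\lambda .
\]
By \eqref{gauss},
\begin{equation}\label{submean}
 |\hat s(0)|^2\leq(1+o(1))\,k^nm(x)\,\|s\|_{ka}^2 ,
\end{equation}
where $o(1)$ is independent of $s$ and locally uniform in $x$. In view of \eqref{extremal}, this proves $k^{-n}\rho_{ka}\leq(1+o(1))m$ locally uniformly.

For the lower bound, choose $c>0$ and a ball about $x$ on which $Q\geq c|z|^2$. Let $0\leq\chi\leq1$ be a smooth cutoff supported in this ball and equal to $1$ near $x$, and put $\sigma_k=\chi e^{kH}dZ$. Outside $D_k$ we have $\chi^2e^{-kQ}\leq e^{-ck^{1/5}}$, so \eqref{gauss} gives
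\[
 \|\sigma_k\|_{ka}^2=\frac{1+o(1)}{k^nm(x)} .
\]
On $\supp\bar\partial\chi$ we have $Q\geq c'>0$. Theorem \ref{hormander} therefore provides $\tau_k$ with $\bar\partial\tau_k=\bar\partial\sigma_k$ and $\|\tau_k\|_{ka}^2=O(e^{-c'k})$. For large $k$ the form $\tau_k$ is holomorphic on $D_k$, so $\hat\tau_k(0)\to0$ by \eqref{submean}. Thus $s=\sigma_k-\tau_k\in\mathcal H(ka)$ satisfies $\hat s(0)=1+o(1)$ and $\|s\|_{ka}^2=(1+o(1))/(k^nm(x))$. By \eqref{extremal}, $\liminf k^{-n}\rho_{ka}(x)\geq m(x)$.
\end{proof}

\subsection{Proof of the large deviation principle}

For $u\in C_c(X)$, set
\[
 F(u)=\mathcal E_\phi(P(\phi+u)),\qquad\mu_u=\MA(P(\phi+u)).
\]
If $v$ is admissible, then $P(\phi+v)=\phi+v$. If $v_j\leq u$ are the functions of Proposition \ref{approx}, then Theorem \ref{BT}(i) and \eqref{orth} give, for every $w\in C_c(X)$,
\begin{equation}\label{limitj}
\begin{gathered}
 F(v_j)\longrightarrow F(u),\\
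 \int_X(w-v_j)\,d\mu_{v_j}\longrightarrow
 \int_X\bigl(\phi+w-P(\phi+u)\bigr)\,d\mu_u=\int_X(w-u)\,d\mu_u .
\end{gathered}
\end{equation}

\begin{theorem}\label{free}
For every $u\in C_c(X)$ we have $F_k(u)\to F(u)$. The functional $F$ is concave, it is of class $C^1$ on every finite-dimensional subspace of $C_c(X)$, and
\begin{equation}\label{dF}
 \frac{d}{dt}\Big|_{t=0}F(u+th)=\int_Xh\,d\mu_u,\qquad u,h\in C_c(X).
\end{equation}
\end{theorem}

\begin{proof}
\emph{(1) Admissible functions.} Let $v$ be admissible. Then so is $tv$ for $0\leq t\leq1$. By Lemma \ref{derivative} and Proposition \ref{tian},
\[
 g_k(t):=\frac{d}{dt}F_k(tv)\longrightarrow\int_Xv\MA(\phi+tv),\qquad0\leq t\leq1 .
\]
Concavity gives $g_k(1)\leq g_k(t)\leq g_k(0)$, so dominated convergence applies and
\[
 F_k(v)=\int_0^1g_k(t)\,dt\longrightarrow\int_0^1\!\!\int_Xv\MA(\phi+tv)\,dt=F(v).
\]
For the last equality, expand $\bigl(t\,dd^c(\phi+v)+(1-t)\,dd^c\phi\bigr)^n$ and use $\binom nl\int_0^1t^l(1-t)^{n-l}dt=\frac1{n+1}$.

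\smallskip
\emph{(2) General functions.} Let $u,w\in C_c(X)$, and let $v_j\leq u$ be as above. By monotonicity and concavity, respectively,
\[
 F_k(u)\geq F_k(v_j),\qquad
 F_k(w)\leq F_k(v_j)+k^{-n}\int_X(w-v_j)\,\beta_{k(\phi+v_j)} .
\]
First let $k\to\infty$, using step (1) and Proposition \ref{tian}. Then let $j\to\infty$, using \eqref{limitj}. We obtain
\begin{equation}\label{pair}
 \liminf_{k\to\infty}F_k(u)\geq F(u),\qquad
 \limsup_{k\to\infty}F_k(w)\leq F(u)+\int_X(w-u)\,d\mu_u .
\end{equation}
The choice $w=u$ shows that $F_k\to F$ pointwise. In particular $F$ is concave.

\smallskip
\emph{(3) Differentiability.} The second inequality in \eqref{pair} now says that $F(w)-F(u)\leq\int(w-u)\,d\mu_u$ for all $u$ and $w$. Applying it to $u$ and $u+th$ in both orders gives
\[
 t\int_Xh\,d\mu_{u+th}\leq F(u+th)-F(u)\leq t\int_Xh\,d\mu_u,\qquad t\in\mathbb R .
\]
The operator $P$ is monotone and commutes with adding constants, so
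\[
 \|P(\phi+u)-P(\phi+w)\|_\infty\leq\|u-w\|_\infty .
\]
By Theorem \ref{BT}(i), the map $u\mapsto\int h\,d\mu_u$ is therefore continuous in the sup norm. This proves \eqref{dF}, together with the continuity of the partial derivatives.
\end{proof}

\begin{proof}[Proof of the main theorem and of \eqref{noenvelope}]
Let $W=C_c(X)$. By the Riesz representation theorem, the space $M_+$ of positive Radon measures is the cone of positive functionals in $W'$. This cone is closed, and its induced topology is the vague topology. By Theorem \ref{free}, the hypotheses of Theorem \ref{GE} hold with $r_k=k^{n+1}$ and $\Lambda(f)=-F(-f)$. Hence $L_k$ satisfies an LDP in $W'$ with the good rate function
\[
 \Lambda^*(\mu)=\sup_{u\in C_c(X)}\{F(u)-\langle u,\mu\rangle\}.
\]
The open set $W'\setminus M_+$ has probability zero, so the lower bound of the LDP forces $\Lambda^*=\infty$ there. The LDP therefore holds in $M_+$, and the sublevel sets of $\Lambda^*$ are compact subsets of $M_+$.

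Let $\mu\in M_+$ and $u\in C_c(X)$, and take $v_j\leq u$ as in \eqref{limitj}. Then
\[
 F(u)-\langle u,\mu\rangle\leq\liminf_{j\to\infty}\bigl(F(v_j)-\langle v_j,\mu\rangle\bigr).
\]
So the supremum defining $\Lambda^*(\mu)$ is unchanged when it is restricted to the admissible functions, or to the intermediate class $C_c^\infty(X)$. This proves that $\Lambda^*=I_\phi$ on $M_+$, and it proves \eqref{noenvelope}.

Finally, since $F(0)=0$, we have $I_\phi(\mu)=0$ exactly when the concave function $u\mapsto F(u)-\langle u,\mu\rangle$ attains its maximum at $u=0$. This happens exactly when its derivative at $0$ vanishes, which by \eqref{dF} means that $\mu=\mu_0=\MA(\phi)$.
\end{proof}

\section{Outlook}

The argument gives a little more than the LDP. When differentiable concave functions on $\mathbb R$ converge pointwise to a differentiable function, their derivatives converge as well. As in \cite{BBW11}, Lemma \ref{derivative} and Theorem \ref{free} therefore imply that
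\[
 k^{-n}\beta_{k(\phi+u)}\longrightarrow\MA(P(\phi+u))\quad\text{vaguely, for every }u\in C_c(X).
\]
Such an extension to weights that are not psh was anticipated in \cite[Section 3.3]{Eum26}.

Condition $\mathfrak A$ was used only to construct the barrier $b$. The theorem thus holds for every smooth strictly psh weight on a Stein manifold for which each $u\in C_c(X)$ has an admissible minorant. Without this property, $P(\phi+u)-\phi$ need not have compact support. It would be interesting to know whether \eqref{sandwich} can still be used in that case, with approximants whose supports exhaust $X$.

\end{document}
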